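# Products of Complex Rectangular and Hermitian Random Matrices via Schur Moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kieburg computed the joint eigenvalue density of $gxg^*$, where $g$ is drawn from a Pólya ensemble of complex rectangular matrices and $x$ is Hermitian of arbitrary rank and signature. His proof constructs, factorises and inverts a spherical transform with sign parameters. We give a short proof that needs no such transform. For a weight of bounded support, we integrate Schur polynomials against both sides of the formula. A cut-off then covers all weights, including those with heavy tails. All ranks, signatures and degenerate spectra are included. The same average over the unitary group also gives a short proof of Kieburg's determinantal formula for the spherical functions.

**Keywords:** products of random matrices; Pólya ensembles; polynomial ensembles; Schur polynomials; spherical functions.

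**MSC:** 15B52, 05E05

## I. Introduction

The singular values of many products of complex random matrices are known exactly at finite dimension. This was first found for Ginibre matrices [2, 3] and truncated unitary matrices [4]. The spherical transform on the general linear group then extended these results to all Pólya ensembles [5, 6].

A product $gxg^*$ with an indefinite Hermitian matrix $x$ lies outside that theory. Forrester, Ipsen and Liu [7] treated Gaussian $g$ by a non-compact group integral. Kieburg [1] solved the problem for all Pólya ensembles and all ranks, adapting a method developed for real antisymmetric matrices [8]. His is the only proof at this generality that we know of. It has three stages:

1. Spherical functions with sign parameters are evaluated by the eigenvalue density of a co-rank one projection, an induction over the dimension, Carlson's theorem and a limit to lower rank.
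2. A factorisation formula for these functions is derived.
3. A regularised inversion formula for the resulting transform is proved. It is applied in two cases, according to which factor has the larger rank.

We show that the density can be obtained without any of these stages. The sign parameters are needed because complex powers of negative eigenvalues are ambiguous, and the rank matters because such powers are singular at zero. Polynomials have neither problem, so we test against Schur polynomials.

The obstacle is that a Pólya weight need not be determined by its moments. The Cauchy–Lorentz weight has only finitely many, and the log-normal weight has an indeterminate moment problem. Moreover, cutting off the weight generally destroys the positivity of the density. We therefore prove the formula as an identity of *signed* measures. In that form it is continuous in the weight, and the cut-off is harmless.

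The algebraic ingredients are known. The averages in Lemma II.1 are classical, see [9, Ch. VII] and [10, Ch. XI]. Gorin and Marcus [11, Sec. 2] use such averages to identify the law of a product of positive matrices with fixed spectra, and this is the argument closest to ours. Symmetric functions were applied to products of truncated Haar matrices in [12, 13]. Our Eq. (B3) is the integer case of a computation by Kieburg and Kösters [5]. The theorems below are those of [1], and only their proofs are our contribution.

Section II collects the textbook facts we use. Section III treats the spherical functions [1, Theorem III.3]. Section IV, which is independent of Section III, contains the main result on the joint density [1, Theorem IV.5] and its version for random $x$ [1, Theorem IV.7]. We conclude in Section V. The two longer proofs are given in the Appendices.

## II. Preliminaries

We use the following notation, mostly from [1]:

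1. $K_m={\rm U}(m)$, with normalised Haar measure $d^*k$;
2. $G_{l,m}^{(n)}$ is the set of complex $l\times m$ matrices of rank $n$;
3. $H_m^{(n)}$ is the set of Hermitian $m\times m$ matrices of rank $n$;
4. $\Pi_{n,m}=(\mathbf 1_n,0)$ is the $n\times m$ projection, for $n\le m$;
5. $\det_j x$ is the upper left $j\times j$ minor of $x$;
6. $\Delta_n(a)=\det[a_c^{b-1}]_{b,c=1,\ldots,n}$, and $\Theta$ is the Heaviside function.

For a partition $\lambda=(\lambda_1\ge\lambda_2\ge\ldots)$ with at most $n$ non-zero parts, the Schur polynomial and its value at the identity are

$$
\chi_\lambda(a)=\frac{\det[a_c^{h_b}]_{b,c=1,\ldots,n}}{\Delta_n(a)},\qquad 
\chi_\lambda(\mathbf 1_n)=\frac{\Delta_n(h)}{\prod_{j=0}^{n-1}j!},\qquad h_b=\lambda_{n+1-b}+b-1. \tag{1}
$$

These polynomials form a basis of the symmetric polynomials in $n$ variables, and $\chi_\lambda(a,0)=\chi_\lambda(a)$, see [9, Sec. I.3]. For a matrix argument we insert the eigenvalues, so zero eigenvalues may be added or dropped. Comparing the second formula in (1) for $n$ and for $m\ge n$ gives

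$$
\frac{\chi_\lambda(\mathbf 1_n)}{\chi_\lambda(\mathbf 1_m)}=\prod_{j=1}^n\frac{(m-j)!\,(\lambda_j+n-j)!}{(n-j)!\,(\lambda_j+m-j)!}. \tag{2}
$$

We need one fact from representation theory [14, Lectures 6 and 15]. In the tensor product of exterior powers of $\mathbb C^m$, the unit vector

$$
v_\lambda=\bigotimes_{j=1}^m(\mathbf e_1\wedge\ldots\wedge\mathbf e_j)^{\otimes(\lambda_j-\lambda_{j+1})}
$$

generates a representation $\rho_\lambda$ of ${\rm Gl}_{\mathbb C}(m)$ that is irreducible under $K_m$ and has character $\chi_\lambda$. Since $\rho_\lambda$ is polynomial, the identities $\rho_\lambda(xx')=\rho_\lambda(x)\rho_\lambda(x')$ and ${\rm tr}\,\rho_\lambda(x)=\chi_\lambda(x)$ also hold for singular matrices.

**Lemma II.1 (Two Unitary Averages).** *Let $x\in\mathbb C^{m\times m}$ and $g\in\mathbb C^{l\times m}$, and let $\lambda$ have at most $m$ parts. Then*

$$
\int_{K_m}d^*k\,\chi_\lambda(g^*g\,kxk^*)=\frac{\chi_\lambda(g^*g)\,\chi_\lambda(x)}{\chi_\lambda(\mathbf 1_m)}, \tag{3}
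$$

$$
\int_{K_m}d^*k\prod_{j=1}^m[{\det}_j(kxk^*)]^{\lambda_j-\lambda_{j+1}}=\frac{\chi_\lambda(x)}{\chi_\lambda(\mathbf 1_m)}. \tag{4}
$$

*Proof.* The operator $\int d^*k\,\rho_\lambda(kxk^*)$ commutes with $\rho_\lambda(K_m)$. By Schur's lemma it is a scalar, and taking the trace shows that the scalar is $\chi_\lambda(x)/\chi_\lambda(\mathbf 1_m)$. Its trace against $\rho_\lambda(g^*g)$ is (3). Its diagonal matrix element at $v_\lambda$ is (4). ∎

We use Andréief's identity with additional constant rows. If $B$ is an $(N-r)\times N$ matrix and all products $f_bF_c$ are integrable, then

$$
\frac1{r!}\int_{\mathbb R^r}dy\,\det[f_b(y_d)]\,\det\begin{bmatrix}B\\ F_c(y_d)\end{bmatrix}=\det\begin{bmatrix}B\\ \int dy\,f_d(y)F_c(y)\end{bmatrix}, \tag{5}
$$

where $b,d=1,\ldots,r$ and $c=1,\ldots,N$. Indeed, the $r!$ terms of the first determinant contribute equally, and the diagonal term is integrated row by row.

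Finally, let $\mathcal Mf(s)=\int_0^\infty dt\,t^{s-1}f(t)$ and $D=-t\partial_t$. For locally absolutely continuous $f$,

$$
\mathcal M[Df](s)=s\,\mathcal Mf(s) \tag{6}
$$

whenever both integrals converge absolutely. There are no boundary terms: $t^sf(t)$ has an integrable derivative, so it has limits at $0$ and $\infty$, and these vanish because $t^{s-1}f(t)$ is integrable.

## III. Spherical Functions

**Definition III.1 (Spherical Functions [1]).** Let $s\in\mathbb C^n$ and $L\in\{0,1\}^n$. With $s_{n+1}=L_{n+1}=-1$, put

$$
z_j=s_j-s_{j+1}-1,\qquad \epsilon_j=(L_j-L_{j+1}-1)\bmod 2 .
$$

For $x\in H_l^{(n)}$ and ${\rm Re}\,z_j\ge0$, define

$$
I(s,L;x)=\int_{K_l}d^*k\prod_{j=1}^n[{\rm sign}\,{\det}_j(kxk^*)]^{\epsilon_j}\,|{\det}_j(kxk^*)|^{z_j}. \tag{7}
$$

The normalisation is $C_{l,n}(s)=I(s,L;{\rm diag}(\mathbf 1_n,0))$. The spherical functions are $\Phi(s,L;x)=I(s,L;x)/C_{l,n}(s)$ and, for $g\in G_{l,m}^{(n)}$, $\Psi(s;g)=\Phi(s,L;gg^*)$. Neither $C_{l,n}$ nor $\Psi$ depends on $L$. Other values of $s$ are reached by analytic continuation.

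**Theorem III.2 (Determinantal Form of $\Phi$ and $\Psi$).** *The normalisation is*

$$
C_{l,n}(s)=\prod_{j=1}^n\frac{(l-j)!\,\Gamma(s_j+1)}{(n-j)!\,\Gamma(s_j+l-n+1)}. \tag{8}
$$

*If the non-zero eigenvalues $a_1,\ldots,a_n$ of $x\in H_l^{(n)}$ are distinct, and so are $s_1,\ldots,s_n$, then*

$$
\Phi(s,L;x)=\Bigl(\prod_{j=0}^{n-1}j!\Bigr)\frac{\det\bigl[({\rm sign}\,a_c)^{L_b}|a_c|^{s_b}\bigr]_{b,c=1,\ldots,n}}{\Delta_n(a)\Delta_n(s)}. \tag{9}
$$

*In particular, $\Psi(s;g)$ is given by (9) with $a$ the non-zero squared singular values of $g$.*

The proof is in Appendix A. Its idea is that $L$ selects a lattice of values of $s$ on which (7) is the polynomial average (4).

## IV. Multiplicative Convolution with a Pólya Ensemble

Let $\mathcal W_n$ be the space of real functions $\omega$ on $\mathbb R_+$ whose weak derivatives up to order $n-1$ are functions with

$$
\|\omega\|=\sum_{j=0}^{n-1}\int_0^\infty dt\,(1+t)^{n-1}|D^j\omega(t)|<\infty .
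$$

We call $\omega\in\mathcal W_n$ *admissible* if $\mathcal M\omega(j)\ne0$ for $j=1,\ldots,n$. In that case we set

$$
p_\omega(t)=\frac{\Delta_n(t)\det[D^{b-1}\omega(t_c)]_{b,c=1,\ldots,n}}{\prod_{j=1}^nj!\,\mathcal M\omega(j)},\qquad t\in\mathbb R_+^n. \tag{10}
$$

This function may take both signs.

**Definition IV.1 (Pólya and Polynomial Ensembles).**

1. A random matrix $g\in G_{l,m}^{(n)}$ is drawn from the Pólya ensemble with admissible weight $\omega\in\mathcal W_n$ if its law is invariant under left and right multiplication by unitary matrices and its non-zero squared singular values have the density $p_\omega$.
2. A unitarily invariant random matrix $x\in H_m^{(n)}$ is drawn from the polynomial ensemble with weights $w_1,\ldots,w_n\in L^1(\mathbb R,(1+|a|)^{n-1}da)$ if its non-zero eigenvalues have the density

$$
\frac{\Delta_n(a)\det[w_b(a_c)]}{n!\,\det[M_{bc}]},\qquad M_{bc}=\int_{\mathbb R}da\,a^{b-1}w_c(a),\qquad b,c=1,\ldots,n. \tag{11}
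$$

Every Pólya weight allowed in [1] is admissible. The integrability assumed there is $\|\omega\|<\infty$, and the weight is non-negative and non-zero. Its classical derivatives are weak derivatives, because an everywhere differentiable function with locally integrable derivative is locally absolutely continuous [15, Theorem 7.21].

### A. A Fixed Hermitian Factor

Let $n_1\le l,m$ and $n_2\le m$, and put $r=\min\{n_1,n_2\}$. For $\omega\in\mathcal W_{n_1}$ define $\omega_0=\omega$ and

$$
\omega_q(t)=q\int_0^1\frac{du}{u}(1-u)^{q-1}\omega\Bigl(\frac tu\Bigr)=q\int_t^\infty\frac{dv}{v}\Bigl(1-\frac tv\Bigr)^{q-1}\omega(v),\qquad q\ge1. \tag{12}
$$

Euler's beta integral gives the moments

$$
\mu_h=\int_0^\infty dt\,t^h\omega_{m-n_1}(t)=\frac{(m-n_1)!\,h!}{(m-n_1+h)!}\,\mathcal M\omega(h+1), \tag{13}
$$

as far as they exist. For real $a\ne0$ put

$$
\tilde\omega(y|a)=\Theta(ya)\,\frac{a^{n_2-r}}{|a|}\Bigl(\frac ya\Bigr)^{n_1-r}\omega_{m-n_1}\Bigl(\frac ya\Bigr). \tag{14}
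$$

For either sign of $a$, the substitution $y=at$ gives

$$
\int_{\mathbb R}dy\,y^h\,\tilde\omega(y|a)=a^{h+n_2-r}\,\mu_{h+n_1-r}. \tag{15}
$$

**Theorem IV.2 (Joint Density for a Fixed Hermitian Matrix).** *Let $g\in G_{l,m}^{(n_1)}$ be drawn from the Pólya ensemble with weight $\omega$. Let $x\in H_m^{(n_2)}$ be fixed, with distinct non-zero eigenvalues $a_1,\ldots,a_{n_2}$. Then $gxg^*$ has rank $r$ almost surely, and its non-zero eigenvalues have the density*

$$
p(y|a)=\frac{1}{r!\prod_{j=1}^r\mu_{n_1-j}}\,\frac{\Delta_r(y)}{\Delta_{n_2}(a)}\,
\det\begin{bmatrix}a_c^{b-1}\\ \tilde\omega(y_d|a_c)\end{bmatrix}_{\substack{b=1,\ldots,n_2-r\\ d=1,\ldots,r\\ c=1,\ldots,n_2}}. \tag{16}
$$

*This is a polynomial ensemble, namely*

$$
p(y|a)=\frac{\Delta_r(y)}{r!\prod_{j=1}^r\mu_{n_1-j}}\,\det\left[\sum_{c=1}^{n_2}\frac{e_{r-b}(-a_{\ne c})}{\prod_{i\ne c}(a_c-a_i)}\,\tilde\omega(y_d|a_c)\right]_{b,d=1,\ldots,r}, \tag{17}
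$$

*where $e_j$ is the elementary symmetric polynomial and $a_{\ne c}$ is $a$ without $a_c$.*

*For a degenerate spectrum, (16) holds with l'Hôpital's rule. That is, the $q$ columns of a $q$-fold eigenvalue are replaced by their $a$-derivatives of orders $0,\ldots,q-1$, both in the numerator and in $\Delta_{n_2}(a)$.*

The proof is in Appendix B. The statement combines both cases of [1, Theorem IV.5], whose inequalities between ranks and dimensions are misprinted in the arXiv version. For $n_1\ge n_2$ the upper block of (16) is empty and $\tilde\omega$ is Kieburg's $\tilde\omega_\ge$. For $n_1<n_2$ it is his $\tilde\omega_<$. The constants agree because

$$
\frac1{\mu_{n_1-j}}=\frac{(m-j)!}{(m-n_1)!\,(n_1-j)!\,\mathcal M\omega(n_1-j+1)}.
$$

### B. A Hermitian Factor from a Polynomial Ensemble

**Corollary IV.3 (Joint Density for a Random Hermitian Matrix).** *Let $g$ be as in Theorem IV.2. Let $x\in H_m^{(n_2)}$ be independent of $g$ and drawn from the polynomial ensemble with weights $w_1,\ldots,w_{n_2}$. Then the non-zero eigenvalues of $gxg^*$ have the density*

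$$
p(y)=\frac{\Delta_r(y)}{r!\,\det[M_{bc}]\prod_{j=1}^r\mu_{n_1-j}}\,
\det\begin{bmatrix}M_{bc}\\ \int_{\mathbb R}da\,\tilde\omega(y_d|a)w_c(a)\end{bmatrix}_{\substack{b=1,\ldots,n_2-r\\ d=1,\ldots,r\\ c=1,\ldots,n_2}}. \tag{18}
$$

*Proof.* Multiply (16) by (11), cancel $\Delta_{n_2}(a)$, and integrate over $a$ using (5) without constant rows. The integrals converge for almost every $y$, because $\int dy\,|\tilde\omega(y|a)|$ is a constant multiple of $|a|^{n_2-r}$. ∎

## V. Conclusions

The eigenvalue density of $gxg^*$ follows from Schur's lemma, two applications of Andréief's identity and a cut-off. The signs of the eigenvalues of $x$ enter only through the substitution in (15). The difference between dimension and rank enters through the ratio (2), which is a product of beta integrals.

The bi-orthonormal functions and kernels in [1] are derived there from (15)–(18) by short direct calculations, so they too become independent of the spherical transform. We have not re-derived the factorisation and inversion formulas for that transform, as the density no longer depends on them.

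## Appendix A: Proof of Theorem III.2

Fix $L$, and write $c(s)$ and $F(s)$ for the right-hand sides of (8) and (9). We show that $I=cF$, regarding both sides as functions of $z$ through $s_j=n-j+z_j+\ldots+z_n$.

Replacing $x$ by $\tau x$ with $\tau>0$ multiplies both sides by $\tau^{\sum_jjz_j}$. We may therefore assume $|a_c|\le1$ for all $c$. The minors in (7) then have modulus at most one. They are non-zero for almost all $k$, being real analytic on the connected group $K_l$ and not identically zero. Hence $I$ is bounded and continuous on $\{{\rm Re}\,z_j\ge0\text{ for all }j\}$ and holomorphic in the interior. The same is true of $c$ and $F$. Indeed, on this set $|a_c|^{{\rm Re}\,s_b}\le1$, and the denominators $s_i-s_j$ and $s_j+1,\ldots,s_j+l-n$ have modulus at least one.

Now let $z_j\in\epsilon_j+2\mathbb N$ for all $j$. Then $s_j\equiv L_j\pmod 2$, and $\lambda_j=z_j+\ldots+z_n$ defines a partition. The integrand of (7) is $\prod_j[\det_j(kxk^*)]^{z_j}$, and the entries of the determinant in (9) are $a_c^{s_b}$. By (4), (2) and (1),

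$$
I=\frac{\chi_\lambda(a)}{\chi_\lambda(\mathbf 1_l)}=\frac{\chi_\lambda(\mathbf 1_n)}{\chi_\lambda(\mathbf 1_l)}\cdot\frac{\chi_\lambda(a)}{\chi_\lambda(\mathbf 1_n)}=c(s)F(s).
$$

For $x={\rm diag}(\mathbf 1_n,0)$ the second fraction equals one, so $C_{l,n}(s)=c(s)$ at the same points.

A bounded holomorphic function on the right half-plane that vanishes on $\epsilon+2\mathbb N$ is identically zero, since these zeros violate the Blaschke condition [15, Theorem 15.23]. This is the bounded case of Carlson's theorem, which is also used in [1]. Applying it to $z_1,\ldots,z_n$ in turn gives $I=cF$ and $C_{l,n}=c$ for all ${\rm Re}\,z_j\ge0$. Division and analytic continuation give (8) and (9). ∎

## Appendix B: Proof of Theorem IV.2

Write $n=n_1$. For a positive diagonal $n\times n$ matrix $t$ and a Haar distributed $k\in K_m$, the Hermitian matrix

$$
t^{1/2}\,\Pi_{n,m}\,kxk^*\,\Pi_{n,m}^*\,t^{1/2}
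$$

has rank at most $r$. Remove $n-r$ zeros from its spectrum and list the remaining eigenvalues in uniformly random order. Call their law $\kappa_t$.

By the singular value decomposition and the right invariance of $g$, the corresponding $r$ eigenvalues of $gxg^*$ have the law $\int dt\,p_\omega(t)\kappa_t$. We prove that

$$
\int_{\mathbb R_+^n}dt\,p_\omega(t)\,\kappa_t(dy)=p(y|a)\,dy \tag{B1}
$$

for *every admissible* $\omega$, as an identity of signed measures. This gives (16). It also gives the rank, since the right-hand side puts no mass on the hyperplanes $y_d=0$.

### 1. Reduction to weights of bounded support

Expand the determinants in (10) and (16). Apart from the normalising constants, which are continuous in $\omega$, we obtain finite sums of products of functions of one variable each. These functions are $t^iD^j\omega(t)$ with $i,j<n$, and $y^i\tilde\omega(y|a_c)$ with $i<r$. Each is linear in $\omega$ and has $L^1$-norm at most a constant times $\|\omega\|$. For the second kind this follows from (13) and (15), applied to $|\omega|$:

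$$
\int_{\mathbb R}dy\,|y^i\tilde\omega(y|a_c)|\le|a_c|^{i+n_2-r}\int_0^\infty dt\,t^{i+n-r}|\omega(t)|. \tag{B2}
$$

Each $\kappa_t$ is a probability measure. Hence both sides of (B1) are finite signed measures, and they depend continuously on the admissible weight in total variation.

Choose a smooth function $\phi$ with $\phi=1$ on $[0,1]$ and $\phi=0$ on $[2,\infty)$. Since $D$ commutes with dilations, Leibniz's rule gives

$$
\bigl|D^j[(1-\phi(t/R))\,\omega(t)]\bigr|\le C\,\Theta(t-R)\sum_{i\le j}|D^i\omega(t)|,\qquad j<n,
$$

with $C$ independent of $R$. Thus $\phi(\cdot/R)\,\omega\to\omega$ in $\mathcal W_n$ as $R\to\infty$, and these weights are admissible for large $R$. It therefore suffices to prove (B1) when $\omega$ has bounded support.

### 2. Comparison of the Schur moments

If $\omega$ vanishes beyond $R$, then so does $\omega_{m-n}$. Both sides of (B1) are then symmetric measures on the cube $|y_d|\le R\max_c|a_c|$. By the Weierstrass approximation theorem, it is enough to show that they give the same integral to each $\chi_\lambda(y)$, where $\lambda$ has at most $r$ parts.

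*Left-hand side.* With $h_c=\lambda_{n+1-c}+c-1$, Eqs. (1), (5) and (6) give

$$
\int dt\,p_\omega(t)\chi_\lambda(t)=\frac{n!\,\det[(h_c+1)^{b-1}\mathcal M\omega(h_c+1)]}{\prod_{j=1}^nj!\,\mathcal M\omega(j)}=\chi_\lambda(\mathbf 1_n)\prod_{j=1}^n\frac{\mathcal M\omega(\lambda_j+n-j+1)}{\mathcal M\omega(n-j+1)}. \tag{B3}
$$

The non-zero eigenvalues of a product do not change under a cyclic permutation of its factors. So (3), applied to $t^{1/2}\Pi_{n,m}$, gives

$$
\int\kappa_t(dy)\,\chi_\lambda(y)=\frac{\chi_\lambda(t)\chi_\lambda(a)}{\chi_\lambda(\mathbf 1_m)}.
$$

Combine this with (B3), (2) and (13). The factors with $j>r$ equal one, so the integral of $\chi_\lambda$ against the left-hand side of (B1) is

$$
\chi_\lambda(a)\prod_{j=1}^r\frac{\mu_{\lambda_j+n-j}}{\mu_{n-j}}. \tag{B4}
$$

*Right-hand side.* Put $k_d=\lambda_{r+1-d}+d-1$, so that $\chi_\lambda(y)\Delta_r(y)=\det[y_c^{k_d}]$. By (5) and (15),

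$$
\int dy\,p(y|a)\chi_\lambda(y)=\frac{\prod_{d=1}^r\mu_{k_d+n-r}}{\prod_{j=1}^r\mu_{n-j}}\cdot\frac1{\Delta_{n_2}(a)}\det\begin{bmatrix}a_c^{b-1}\\ a_c^{k_d+n_2-r}\end{bmatrix}. \tag{B5}
$$

The second factor is $\chi_\lambda(a)$, by (1) in $n_2$ variables. In the first factor, $k_d+n-r=\lambda_j+n-j$ for $j=r+1-d$. Hence (B5) equals (B4), and (16) is proved.

### 3. The second form and degenerate spectra

By Lagrange interpolation, the inverse of the Vandermonde matrix $[a_c^{b-1}]$ has the $(c,b)$ entry $e_{n_2-b}(-a_{\ne c})/\prod_{i\ne c}(a_c-a_i)$. Multiply the matrix in (16) from the right by this inverse. This absorbs $1/\Delta_{n_2}(a)$ and turns the upper block into $(\mathbf 1_{n_2-r},0)$. The lower right block is the matrix in (17).

For a degenerate spectrum we first check that the required derivatives exist. Differentiating the second integral in (12) gives

$$
(D+q-1)\,\omega_q=q\,\omega_{q-1}.
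$$

By (13) applied to $|\omega|$, each $\omega_q$ has norm at most $\|\omega\|$ in $L^1((1+t)^{n-1}dt)$. By induction, $D^j\omega_q$ has norm at most $C\|\omega\|$ in that space for all $j\le n-1+q$. For $q=m-n$ this covers all $j\le m-1$, which suffices because no multiplicity exceeds $m$.

Applying $a\partial_a$ to (14) replaces $\omega_{m-n}$ by $(D+n_2-n-1)\,\omega_{m-n}$. The differentiated columns therefore satisfy the $L^1$-bounds used in Step 1. By (6), this replacement multiplies the moment (15) by $h+n_2-r$. So the moments of the differentiated columns are the $a$-derivatives of (15).

Consequently (B5) holds with differentiated columns in both determinants. Their quotient is still $\chi_\lambda(a)$, by l'Hôpital's rule for the polynomials in (1). The derivation of (B4) did not use that the $a_c$ are distinct, so Steps 1 and 2 prove the degenerate case as well. ∎
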